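# Sign-changing *s*-wave long-range order from antiferromagnetic spin fluctuations in a bilayer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiferromagnetic fluctuations between the planes of a bilayer are expected to produce an $s$-wave superconductor with opposite signs in the even and odd bands. The evidence for this has been approximate or numerical. We prove that such a state exists for electrons whose only attraction comes from exchange with antiferromagnetically coupled local spins. For any nonzero exchange, any spin-fluctuation frequency and any Hubbard repulsion, we construct a periodic narrow band with off-diagonal long-range order of this symmetry. The order holds in the ground state of one bilayer, and at positive temperature in a three-dimensional stack. The Hamiltonian has no pair-tunnelling term, and no vertex correction is neglected.

---

Superconductivity in La$_3$Ni$_2$O$_7$ [1] has revived the question of whether magnetic correlations between two planes can by themselves make a superconductor. Liechtenstein, Mazin and Andersen (LMA) [2] studied it by extending the antiferromagnetic spin-fluctuation (AFSF) model of Monthoux and Pines [3] to a bilayer. Their numerical solution of the Eliashberg equations showed that mirror-odd fluctuations favor an $s_\pm$ state, which changes sign between the even and odd bands, over the $d$-wave state. Those equations omit vertex corrections and fluctuations of the superconducting phase, so they cannot decide whether a microscopic Hamiltonian really orders.

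In this Letter we prove that a bilayer AFSF Hamiltonian has $s_\pm$ *long-range order*. The electron-spin coupling may be weak or strong, the fluctuations fast or slow, and the on-site repulsion arbitrarily large. The price is a special band structure, described below.

Earlier work stops short of this conclusion. Simulations of bilayers support $s_\pm$ pairing [4]. For sign-problem-free spin-fermion models [5], Zhang and Bultinck [6] proved that the $s_\pm$ correlation bounds the competing local pair correlations, which selects the channel without showing that it orders. Grossman and Berg [7] showed that a Fermi liquid is unstable in such models. The closest proofs of superconducting order start from an explicit attraction. Koma [8] uses a pair-hopping term, and Mishra and Senthilkumar [9] treat the half-filled Hubbard model at large negative $U$. We know of no published proof in which the attraction is generated by dynamical spins.

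We consider a periodic square ($d=2$) or cubic ($d=3$) lattice of $N=L^d$ rungs, with $L$ a multiple of four. Each rung has an electron orbital and a local spin $\mathbf S_l$ of length $1/2$ in each plane $l=1,2$. Thus $d=2$ is one bilayer, and $d=3$ is a stack with parity-conserving hopping along the $c$ axis. The Hamiltonian is

$$
H=\sum_x h_x(\eta_x\epsilon)+\sum_{\langle xy\rangle,l}\Big[-t_{xy}\sum_\sigma\big(c^\dagger_{xl\sigma}c_{yl\sigma}+{\rm h.c.}\big)+J\,\mathbf S_{xl}\cdot\mathbf S_{yl}\Big],
$$
$$
h(\epsilon)=\Omega\big(\mathbf S_1\cdot\mathbf S_2+\tfrac34\big)+\sum_l\Big[g\,\mathbf S_l\cdot\mathbf s_l+\frac U2(n_l-1)^2+\epsilon\,(n_l-1)\Big].\tag{1}
$$

Here $\mathbf s_l$ and $n_l$ are the electron spin and number, $\Omega>0$, and $U,J\ge0$. At $g=J=T=0$ the even susceptibility of the local spins vanishes, and the odd one is $2\Omega/(\Omega^2+\omega_m^2)$. This is the perfect interplane correlation assumed by LMA. As in their calculation, the even-odd band splitting is omitted.

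The band has two special features. The site energy alternates, with $\eta_x=\pm1$ on the two sublattices. Also, $t_{xy}=\pm t$ has a negative product around every plaquette and along every straight line around the torus ($\pi$ flux).

We shall also use a *decorated* lattice. There each rung is joined by a plane-conserving hopping $t_1$ to its own side rung, with Hamiltonian $h(\eta_x\epsilon')$. A *cell* is a rung together with its side rung, if any, and $c$ always refers to the main rung.

The even and odd orbitals are $c_{p\sigma}=(c_{1\sigma}+p\,c_{2\sigma})/\sqrt2$, $p=\pm$. Their order parameters are $\Psi_p=N^{-1}\sum_xc_{xp\downarrow}c_{xp\uparrow}$. Our result covers two cases:

*(A) the decorated lattice in $d=2$ or $3$, for any $g\neq0$, $\Omega>0$ and $U\ge0$, with a suitable $t_1$;*

*(B) the undecorated lattice in $d=3$, for $U=0$ and sufficiently small $|g|/\Omega\ne0$.*

*In each case there are $M,\kappa,t_0>0$ such that, for $0<t<t_0$ and $0\le J\le\kappa t$, the site energies can be chosen independently of $L$ and $T$ so that*

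$$
\langle\Psi_+^\dagger\Psi_+\rangle=\langle\Psi_-^\dagger\Psi_-\rangle\ge M,\qquad\langle\Psi_+^\dagger\Psi_-\rangle\le-M\tag{2}
$$

*for all large $L$. This holds in the Gibbs state for $T\le\kappa t^2$ if $d=3$, and for $T\le\kappa t^2/\ln L$ if $d=2$, including $T\to0$. In case (B) one may take $M=0.01$.*

Several ingredients have a history. Pairing in the double Kondo lattice and its approximate description by hard-core bosons are discussed in Refs. [10,11], and the analogous $t$-$J$ bilayer in Ref. [12]. Reflection positivity at flux $\pi$ is due to Lieb [13], and an alternating potential was combined with reflection positivity for bosons in Ref. [14]. Infrared bounds originate in Ref. [15] and were applied to fermion bilinears in strongly coupled gauge theory in Ref. [16]. Our final sum rule follows Kennedy, Lieb and Shastry, and Kubo and Kishi [17].

The origin of the attraction can be seen on a single rung. First set $U=\epsilon=0$. With no electrons the lowest energy is zero. Classify the states by whether $\mathbf S_1+\mathbf S_2$ is a singlet or a triplet. The one-electron spin doublets, and the total singlets with one electron in each plane, are then governed respectively by

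$$
\begin{pmatrix}0&\sqrt3g/4\\ \sqrt3g/4&\Omega-g/2\end{pmatrix},\qquad\begin{pmatrix}0&\sqrt3g/2\\ \sqrt3g/2&\Omega-g\end{pmatrix}.\tag{3}
$$

With $z=e^{i\pi/3}$, their lower eigenvalues are

$$
E_1=\tfrac12\big(\Omega-\tfrac g2-|\Omega-gz|\big),\qquad E_2=\tfrac12\big(\Omega-g-|\Omega-2gz|\big)<0 .
$$

The one-electron quartet lies higher, at $\Omega+g/4$, and two electrons in the same plane have energy at least zero. With one electron in each plane, the four spins form two equal sublattices, with antiferromagnetic bonds between them and only ferromagnetic bonds inside. The Lieb-Mattis theorem [18] then gives a nondegenerate singlet ground state for either sign of $g$. The binding energy per electron is therefore

$$
\delta=E_1-\tfrac12E_2=\tfrac14\big(\Omega+|\Omega-2gz|-|2\Omega-2gz|\big)>0,\tag{4}
$$

by the strict triangle inequality.

Now restore $U$ and take $\epsilon=\epsilon_0=(U-E_2)/2>0$. Measured from $E_2$, the lowest levels with $0,\dots,4$ electrons are $0,\ \delta,\ 0,\ \delta+2\epsilon_0,\ 4\epsilon_0$. The rung thus has a ground doublet whose members differ by one interplane pair.

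More generally, let $K\ge0$ be the Hamiltonian of an $\eta=1$ cell, minus its ground energy. Suppose its kernel is spanned by two spin singlets: a half-filled state $|1\rangle$, and a state $|0\rangle$ with one electron fewer in each plane. Suppose also that $\langle0|c_{+\downarrow}c_{+\uparrow}|1\rangle\ne0$, and choose this element positive. Spin rotation, the mirror symmetry and charge conservation in each plane leave only the following two-fermion amplitudes and their conjugates:

$$
\langle0|c_{p\downarrow}e^{-\tau K}c_{p\uparrow}|1\rangle=-\langle0|c_{p\uparrow}e^{-\tau K}c_{p\downarrow}|1\rangle=p\,F(\tau),
$$
$$
G^+_s(\tau)=\langle s|c_{p\sigma}e^{-\tau K}c^\dagger_{p\sigma}|s\rangle,\qquad G^-_s(\tau)=\langle s|c^\dagger_{p\sigma}e^{-\tau K}c_{p\sigma}|s\rangle .\tag{5}
$$

They are real and decay exponentially. The factor $p$ is the $s_\pm$ sign. It arises because $c_2\to-c_2$ exchanges the bands and changes the relative sign of $|0\rangle$ and $|1\rangle$.

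Cells with $\eta=-1$ are particle-hole images of these. We again call their state of higher charge $|1\rangle$, so they have the same $F$, with $G^\pm_s$ replaced by $G^\mp_{1-s}$.

Virtual hopping moves pairs between cells, but it also makes them repel. The competition is measured by

$$
\Delta_0=\frac{\int_0^\infty\big[(G_1^+-G_0^+)^2+(G_1^--G_0^-)^2\big]d\tau}{2\int_0^\infty F^2d\tau}.\tag{6}
$$

We shall prove Eq. (2), with any $M<2F(0)^2m^2$, whenever

$$
\Delta_0<1,\qquad m^2\equiv\frac{1-I_d\sqrt{(1+\Delta_0)(2+\Delta_0)}}{4(2+\Delta_0)}>0.\tag{7}
$$

Here $\gamma_k=d^{-1}\sum_i\cos k_i$, $\gamma_k^+=\max(\gamma_k,0)$, and $I_d$ is the zone average of $\gamma_k^+\sqrt{(1+\gamma_k)/(1-\gamma_k)}$. The known values are $I_2\simeq0.65$ and $I_3\simeq0.35$ [17], and we use only $I_2<0.66$ and $I_3<0.36$. Condition (7) then holds for all $\Delta_0<1$ in $d=3$, and for $\Delta_0\le0.09$ in $d=2$.

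In case (B), let $g/\Omega\to0$. Then $\delta\simeq3g^2/16\Omega$ and $\epsilon_0\simeq2\delta$, and the triplet admixtures in Eq. (3) vanish. At fixed $\delta\tau$,

$$
G_0^+\to e^{-\delta\tau},\quad G_0^-=0,\quad G_1^+\to\tfrac12e^{-5\delta\tau},\quad G_1^-\to\tfrac12e^{-\delta\tau},\quad F\to e^{-\delta\tau}/\sqrt2 .
$$

All these functions are bounded by $e^{-\delta\tau}$, so the integrals converge too, and $\Delta_0\to29/30$. The limit of $2F(0)^2m^2$ exceeds $0.0109$.

In case (A), at $t_1=0$ and $\epsilon=\epsilon'=\epsilon_0$, the cell has four ground states, since either rung may carry a hole pair. Degenerate perturbation theory in this finite system gives a pair hopping $j_1=4t_1^2\int_0^\infty F_{\rm rung}^2d\tau>0$, an interaction $V_1=O(t_1^2)$, and level shifts.

Adjust $\epsilon$ and $\epsilon'$ at order $t_1^2$ so that, relative to the half-filled state, one hole pair has the Hamiltonian

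$$
j_1\begin{pmatrix}v/u&-1\\-1&u/v\end{pmatrix},\qquad u,v>0,\quad u^2+v^2=1 .
$$

Its zero mode has amplitude $u$ on the main rung. The other two low levels, $j_1/uv$ and $j_1/uv+V_1$, are positive for small $u$. For small $t_1$, a common shift of $\epsilon$ and $\epsilon'$ by $o(t_1^2)$ makes the doublet exactly degenerate.

As $t_1\to0$ the states of odd charge keep their gap. In this limit $F$ tends to $u$ times its single-rung value, and $G_1^\pm-G_0^\pm$ tends to $u^2$ times its single-rung value. Hence $\Delta_0\to u^2\Delta_0^{\rm rung}$. Choosing first $u$ and then $t_1$ small gives (7).

It remains to derive (2) from (7). Perturbation theory in $t$ is not enough, because its error is extensive while a slow twist of the phase costs almost no energy per site. We therefore begin with an inequality that is exact for all $t$.

Let $\beta=1/T$, and write $[A]={\rm Tr}\,\mathcal Te^{-\beta H}A$ for a polynomial $A$ in time-dependent operators. Under the time ordering $\mathcal T$, fermion operators anticommute. Take finitely many real orthonormal functions $f_i$ on $[0,\beta]$, and put $c(f)=\int f(\tau)c(\tau)d\tau$, and likewise $c^\dagger(f)$. For each ordered pair of neighbors $(x,y)$, each $p$ and each $i$, define

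$$
D_x=c_{xp\downarrow}(f_i)c_{xp\uparrow}(f_i),\quad\bar D_x=c^\dagger_{xp\uparrow}(f_i)c^\dagger_{xp\downarrow}(f_i),\quad q_\sigma=t_{xy}c^\dagger_{xp\sigma}(f_i)c_{yp\sigma}(f_i),
$$
$$
w_{xy}(\varphi)=1+t\sin\varphi\,(\bar D_x-D_y)+(\cos\varphi-1)(1-q_\uparrow-q_\downarrow+2q_\uparrow q_\downarrow).\tag{8}
$$

Give each factor its own angle and let $\mathcal Z(\varphi)=[\prod w]$. We claim that

$$
|\mathcal Z(\varphi)|\le\mathcal Z(0).\tag{9}
$$

Cut the torus into left and right halves through the midpoints of bonds, and let $x'$ be the mirror image of $x$. Keep the left hoppings, set the crossing ones to $+t$, and set $t_{x'y'}=-t_{xy}$ on the right. All plaquettes and straight lines still have negative products; for the lines this uses that $L/2-1$ is odd. The new signs are therefore gauge equivalent to the old ones. The factors (8) are gauge invariant, and the sign of $t_1$ in each cell is also a gauge choice.

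In this gauge the antilinear automorphism

$$
c_x^\dagger\to ic_{x'},\qquad c_x\to-ic^\dagger_{x'},\qquad\mathbf S_x\to-\mathbf S_{x'},
$$

applied to side rungs as well, maps the left Hamiltonian to the right one. On time-ordered monomials of even fermion degree it coincides with the antilinear, *order-reversing* map $\theta$ given by

$$
\theta c_x^\dagger=c_{x'},\qquad\theta c_x=-c^\dagger_{x'},\qquad\theta\mathbf S_x=-\mathbf S_{x'} .
$$

Indeed, reversing an even number $n$ of fermions gives the factor $i^n$. For the decoupled halves we thus have $[\theta A]_R=\overline{[A]_L}$, with both sides zero for odd $A$.

The crossing part of $-\int Hd\tau$ equals $\int a(\xi)\,\theta a(\xi)\,d\xi$. Here $a(\xi)$ runs over $\sqrt t\,c^\dagger_{xp\sigma}(\tau)$, $\sqrt t\,c_{xp\sigma}(\tau)$ and the components of $\sqrt J\,\mathbf S_{xl}(\tau)$ at the left ends of the cut bonds. The label $\xi$ comprises the time and all discrete indices. Expanding in these terms gives, for left polynomials $A$ and $B$,

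$$
[A\,\theta B]=\sum_n\frac1{n!}\int\overline{\Phi_n(B)}\,\Phi_n(A)\,d^n\xi\equiv\langle\Phi(B)|\Phi(A)\rangle,\qquad\Phi_n(A)=[A\,a(\xi_1)\cdots a(\xi_n)]_L .\tag{10}
$$

The series converges because $\Phi_n$ grows at most exponentially. The function $\Phi_n$ is antisymmetric in fermion labels and symmetric in spin labels, so (10) is a scalar product in a Fock space. Replacing $A$ by $A\,a(f_i)$, with $a$ fermionic, acts on $\Phi(A)$ as a canonical annihilation operator $\alpha$. The same replacement in $B$ inserts $\alpha^\dagger$ in the scalar product.

Consider $w_{xx'}$ on a cut bond, and let $\alpha_1,\alpha_2$ correspond to $\sqrt t\,c^\dagger_{xp\uparrow}(f_i)$ and $\sqrt t\,c^\dagger_{xp\downarrow}(f_i)$. Inserting $w_{xx'}(\varphi)$ between $A$ and $\theta B$ inserts the operator

$$
1+\sin\varphi\,(\alpha_2\alpha_1-\alpha_1^\dagger\alpha_2^\dagger)+(\cos\varphi-1)(1-\hat n_1-\hat n_2+2\hat n_1\hat n_2),
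$$

where $\hat n=\alpha^\dagger\alpha$. It rotates the empty and doubly occupied states into each other and fixes the singly occupied ones, so it is *unitary*. The same holds for $w_{x'x}$, with the modes $\sqrt t\,c_{xp\downarrow}(f_i)$ and $\sqrt t\,c_{xp\uparrow}(f_i)$. Different factors are even and use different modes, so their product also inserts a unitary operator.

For bonds within the left half, $\theta w_{xy}(\varphi)=w_{y'x'}(-\varphi)$. The Schwarz inequality therefore gives

$$
|\mathcal Z(\varphi)|^2\le\mathcal Z(\varphi^L)\,\mathcal Z(\varphi^R).
$$

Here $\varphi^{L}$ and $\varphi^R$ consist of the angles of one half, their mirror images, and zeros on the cut.

Among the maximizers of $|\mathcal Z|$, choose one with the most zero angles. If some angle is nonzero, cut through its bond. Then $\varphi^L$ and $\varphi^R$ are both maximizers, and one of them has more zeros. This contradiction proves (9).

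To extract a susceptibility, fix a cutoff $r<\beta/4$. Let $f_i$ and $\lambda_i$ be the eigenfunctions and eigenvalues of the kernel $F(|\tau-\tau'|)$, truncated at $|\tau-\tau'|=r$ and continued antiperiodically. Then $\sum_i\lambda_i^2=\beta\Gamma_r$, where $\Gamma_r=2\int_0^rF^2d\tau$. From now on $C$ and $O(\cdot)$ may depend on the cell and on $r$, but not on $L$, $T$, $t$ or $\kappa\le1$.

Since $t^2(\bar D_x-D_y)^2=-2q_\uparrow q_\downarrow$, Eq. (8) can be written

$$
w_{xy}=\exp\big[\varphi t(\bar D_x-D_y)-\tfrac12\varphi^2(1-q_\uparrow-q_\downarrow)+O(\varphi^3)\big].
$$

Take $\varphi=p\lambda_i(\psi_x-\psi_y)$ with real $\psi$, expand (9) to second order in $\psi$, and let the number of modes tend to infinity. The limit exists because the kernels converge in $L^2$ and time-ordered correlations are bounded. With $\mathcal X_x=\sum_{p,i}p\lambda_i(D_x+\bar D_x)$ we obtain

$$
t^2\,{\rm Re}\Big\langle\mathcal T\Big(\sum_{\langle xy\rangle}(\psi_x-\psi_y)(\mathcal X_x-\mathcal X_y)\Big)^2\Big\rangle\le4\beta\,(\Gamma_r+Ct)\sum_{\langle xy\rangle}(\psi_x-\psi_y)^2 .\tag{11}
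$$

The factor 4 counts bands and bond orientations. The term $Ct$ bounds the contribution of the $q_\sigma$. Their kernel is the truncated $F$ convolved with itself, which is integrable, and $|\langle\mathcal Tc^\dagger c\rangle|\le1$.

Next we replace the retarded field $\mathcal X$ by an ordinary Hermitian operator. With $c(s)=e^{sH}ce^{-sH}$ and $c^\dagger(s)=e^{sH}c^\dagger e^{-sH}$, put

$$
\mathcal O_x=\frac1{4\Gamma_r}\sum_pp\int_{-r}^rds\,F(|s|)\,\mathcal T\big[c_{xp\downarrow}(\tfrac s2)c_{xp\uparrow}(-\tfrac s2)+c^\dagger_{xp\uparrow}(-\tfrac s2)c^\dagger_{xp\downarrow}(\tfrac s2)\big].
$$

Up to a constant, $H=\sum_xK_x+V+\nu\sum_x\eta_xn_x$. Here $V$ contains the bond terms, $n_x$ is the cell charge, and $\nu=O(t^2)$ is a shift of the site energies to be fixed below.

For $|s|\le2r$, expand $c_x(s)$ in nested commutators in the interaction picture of $\sum K_x$. At order $n$ there are at most $C^nn!$ connected terms, and the time integrals supply $1/n!$. The $n$th order is therefore bounded by $C(Ct)^n$ and has range $n$. For small $t$, Eq. (5) then shows that $\mathcal O_x=\mathcal O_x^0+O(t)$ in norm, where $\mathcal O_x^0$ acts on one cell and

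$$
\Pi_x\mathcal O_x^0\Pi_x=X_x\equiv\tfrac12(b_x+b_x^\dagger),\qquad b_x=|0\rangle\langle1| .
$$

Here $\Pi_x$ projects on the doublet. We denote the other two pseudospin components by $Y_x$ and $Z_x$. All three vanish outside the doublet.

Write each $\mathcal X$ as an integral over the mean time of its two fermions. When the two mean times differ by more than $r$ modulo $\beta$, the integrand of $\langle\mathcal T\mathcal X_x\mathcal X_y\rangle$ is exactly $16\Gamma_r^2\langle\mathcal T\mathcal O_x(\tau)\mathcal O_y(\tau')\rangle$. Otherwise the two expressions differ only in the order of four fermion operators. The difference contains an anticommutator bounded by $C(Ct)^{|x-y|}$, which is summable over $y$. The replacement thus changes the left side of (11) by at most $C\beta t^2\sum(\psi_x-\psi_y)^2$.

Define $\chi(A)=\int_0^\beta\langle A^\dagger(\tau)A\rangle d\tau$ and $\mathcal O_k=N^{-1/2}\sum_xe^{ikx}\mathcal O_x$. Adding the results for $\psi_x=\cos kx$ and $\psi_x=\sin kx$ gives the infrared bound

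$$
\chi(\mathcal O_k)\le\frac{\Gamma_\infty}{\Gamma_r}\,\frac{1+Ct}{4dj\,(1-\gamma_k)}\quad(k\ne0),\qquad j=2t^2\Gamma_\infty .\tag{12}
$$

Its error is *relative*, so the bound remains useful at the longest wavelengths.

Perturbation theory is now needed only for local quantities. For a bond $e=\langle xy\rangle$ let $\Pi_e=\Pi_x\Pi_y$. Acting on the doublets, $V_e$ leaves both cells with odd charge or nonzero spin, so $\Pi_eV_e\Pi_e=0$. We make the Schrieffer-Wolff rotation [19]

$$
H'=e^\Lambda He^{-\Lambda},\qquad\Lambda=\sum_e\big[(K_x+K_y)^{-1}V_e\Pi_e-{\rm h.c.}\big].
$$

The commutator series converges geometrically by the counting used above, and local operators change by $O(t)$. We find

$$
H'=\sum_xK_x+\sum_e(1-\Pi_e)V_e(1-\Pi_e)+H_2+R .\tag{13}
$$

The part $H_2$ consists of terms of order $t^2$ on at most three cells. The terms of $R$ are of order $t^3$ and decay exponentially with their size.

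Project each term of $H_2$ on the doublets of its cells. Terms involving two different bonds vanish, since they leave an end cell with odd charge or nonzero spin. A single bond gives $-\int_0^\infty\Pi_eV_ee^{-\tau(K_x+K_y)}V_e\Pi_e\,d\tau$. By Eq. (5), its off-diagonal part is $-j(b_x^\dagger b_y+{\rm h.c.})$. For $\eta_x=1$, its diagonal part in the state $|s,s'\rangle$ is

$$
-4t^2\int_0^\infty\big(G_s^+G_{1-s'}^++G_s^-G_{1-s'}^-\big)d\tau ,
$$

plus a term of the same form built from spin correlations and proportional to $J^2$. The part linear in $Z$ is an alternating field, which is cancelled by a definite value $\nu=\nu_*$. What remains, apart from a constant that we drop, is

$$
H_{\rm eff}=-2j\sum_{\langle xy\rangle}(X_xX_y+Y_xY_y-\Delta Z_xZ_y),\qquad0\le\Delta=\Delta_0+O(\kappa^2).\tag{14}
$$

We allow any $|\nu-\nu_*|\le\kappa t^2$, and write $\zeta=t+\kappa$.

For a Hermitian $B$ and a projector $\Pi$,

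$$
\pm(B-\Pi B\Pi)\le\|B\|\,\big[t+(1+t^{-1})(1-\Pi)\big].
$$

We apply this to the terms of $H_2$ and use $1-\Pi_x\le CK_x$. Equation (13) becomes

$$
\pm\Big(H'-\sum_xK_x-H_{\rm eff}\Big)\le Ct\sum_xK_x+Ct^2\zeta N .
$$

Averages will now refer to the Gibbs state of $H'$, with $\mathcal O$ and $\Psi$ rotated accordingly. Its energy exceeds the minimum by at most $CTN$, since the entropy per cell is bounded. Comparison with the ground state of (14), of energy $E_{\rm eff}$, yields

$$
\sum_x\langle1-\Pi_x\rangle\le Ct^2N,\qquad\langle H_{\rm eff}\rangle\le E_{\rm eff}+Ct^2\zeta N .\tag{15}
$$

The first inequality gives a replacement rule. Consider a product of two even local operators on disjoint cells, or of one such operator and any $X_y$. Replacing each factor by its doublet part changes the translation-averaged expectation by $O(t)$. Indeed, every discarded term contains a factor $1-\Pi_x$ that can be moved to one end, where the Schwarz inequality applies.

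Let $e_1$ be the bond average of $\langle X_xX_y\rangle=\langle Y_xY_y\rangle$, and let $e_3$ be that of $-\langle Z_xZ_y\rangle$. They do not depend on the bond direction, since permuting the axes changes $H$ only by a gauge transformation. They are also the correlations of a true spin-$1/2$ state, obtained by replacing each excited cell by a completely mixed pseudospin.

We use the second inequality in (15) with two trial states. The state polarized along $X$ gives $2e_1+\Delta e_3\ge\frac14-C\zeta$. Rotating the actual state about $X$ by $\pm\pi/2$ on the two sublattices gives $(1-\Delta)(e_1-e_3)\ge-C\zeta$. Since $\Delta_0<1$, for small $\kappa$ we have

$$
e_3\le e_1+C\zeta,\qquad e_1\ge\frac1{4(2+\Delta)}-C\zeta .\tag{16}
$$

We also need $c_k=\langle[X_k^\dagger,[H',X_k]]\rangle$. The operators $X_x$ commute with every $K_y$ and $\Pi_y$. By (15), the second term of (13) therefore contributes $O(t)\,O(t^2)$, and the discarded parts of $H_2$ contribute $O(t^2)\,O(t)$. The remainder $R$ contributes $O(t^3)$, and the detuning contributes $O(\kappa t^2)$. Evaluating the commutator with (14) gives

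$$
c_k=4dj\,\big[e_1+\Delta e_3+(e_3+\Delta e_1)\gamma_k+O(\zeta)\big]\le4dj\,(1+\Delta)(e_1+C\zeta)(1+\gamma_k),\tag{17}
$$

where the inequality holds for $\gamma_k\ge0$.

To combine (12) and (17), define $(A,B)=\frac12\langle A^\dagger B+BA^\dagger\rangle$. For two eigenstates with Gibbs weights $\rho_m,\rho_n$, put $\omega=E_m-E_n$ and $W=(\rho_n-\rho_m)/\omega\ge0$, with $W=\beta\rho_n$ if $\omega=0$. The spectral sums for $\chi$, $c_k$ and $(\cdot,\cdot)$ carry the weights $W$, $\omega^2W$ and $\frac\omega2\coth(\frac{\beta\omega}2)W$, respectively. The last lies between $TW$ and $(T+|\omega|/2)W$. The Schwarz inequality therefore gives

$$
|(\mathcal O_k,X_k)|\le\tfrac12\sqrt{\chi(\mathcal O_k)\,c_k}+\sqrt{T\chi(\mathcal O_k)\,(X_k,X_k)} .\tag{18}
$$

The sum rule is

$$
e_1=\frac1N\sum_k\gamma_k(X_k,X_k)\le\frac1N\sum_k\gamma_k^+(X_k,X_k)=\frac1N\sum_k\gamma_k^+\,{\rm Re}(\mathcal O_k,X_k)+o(1),\tag{19}
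$$

where $o(1)$ vanishes as $t\to0$, uniformly in $L$ and $T$. To justify the last step, first replace $\gamma^+$ by a trigonometric polynomial, for which the replacement rule gives an error $O(t)$. Uniform approximation then covers $\gamma^+$, because $N^{-1}\sum_k|(\mathcal O_k,X_k)|\le C$ and $N^{-1}\sum_k(X_k,X_k)\le\frac14$.

The $k=0$ term on the right of (19) is $m_L^2+O(t)$, where $m_L^2=N^{-2}\langle(\sum_xX_x)^2\rangle$. For $k\neq0$ we use (12), (17) and (18). The sum $N^{-1}\sum_{k\ne0}(1-\gamma_k)^{-1}$ is bounded in $d=3$ and is $O(\ln L)$ in $d=2$. In the stated temperature ranges, the second term of (18) thus contributes at most $C\sqrt\kappa$. The first term has an integrable $1/|k|$ singularity, so its Riemann sum converges. Up to terms vanishing as $L\to\infty$,

$$
m_L^2\ge e_1-\frac{I_d}2\sqrt{\frac{\Gamma_\infty}{\Gamma_r}(1+\Delta)(e_1+C\zeta)}-C\sqrt\kappa-o(1).\tag{20}
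$$

The function $e-\frac12I_d\sqrt{(1+\Delta_0)e}$ increases wherever it is positive, and it equals $m^2$ at $e=1/[4(2+\Delta_0)]$. Choose $r$ large, and then $\kappa$ and $t_0$ small. By (16) and (20), $m_L^2$ then exceeds any prescribed number below $m^2$ for all large $L$.

Finally, the doublet part of $c_{xp\downarrow}c_{xp\uparrow}$ is $pF(0)b_x$. The replacement rule and charge conservation give

$$
\langle\Psi_p^\dagger\Psi_{p'}\rangle=2pp'F(0)^2m_L^2+O(t)+O(1/N).
$$

The symmetry $c_2\to-c_2$ makes this matrix real, with equal diagonal entries. This completes the proof of (2).

We now compare the result with the physical picture of Ref. [2] and state its limits.

(1) LMA argued that bilayer pairing depends little on the in-plane magnetic correlation length. Equation (2) holds for all $0\le J\le\kappa t$. This includes $J=0$, where the bare spin fluctuations have no in-plane correlation at all. The interplane exchange supplies the binding, and $\delta$ in Eq. (4) vanishes with $\Omega$.

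(2) The $s_\pm$ order dominates $d$-wave order. A pair operator on an in-plane bond makes two cells odd, so its doublet part is zero. By the replacement rule, its squared order parameter is $O(t)$ as $L\to\infty$, whereas $M$ does not depend on $t$. The same bound applies to the sign-preserving combination $\Psi_++\Psi_-$.

(3) The repulsion $U$ drops out of the binding energy, because the partners sit in different planes. The sign of $g$ is also immaterial. Case (A) therefore covers both Kondo exchange and the Hund coupling used in models of the nickelates [10,11].

(4) The proof needs a narrow band, $\pi$ flux, and alternating site energies tuned to within a window of order $t^2$. It does not treat the wide doped band of Ref. [2], and it does not test the ratio $T_c(s)/T_c(d)\approx2$ found there. The undecorated square lattice also remains open. In $d=3$ we obtain $T_c\ge\kappa t^2$, with $\kappa$ dependent on the cell and not optimized. In $d=2$, pair long-range order at a fixed $T>0$ is excluded by the usual phase-fluctuation argument [20].

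In conclusion, electrons exchange-coupled to antiferromagnetic spin dimers, and moving only by single-particle hopping, can form a condensate with opposite signs in the even and odd bands. For every nonzero coupling, every fluctuation frequency and every on-site repulsion, there is a periodic band for which they provably do so. For these bands, the state that LMA found as an instability of the Eliashberg equations is an equilibrium phase of the full Hamiltonian.

---

[1] H. Sun *et al.*, Nature **621**, 493 (2023).

[2] A. I. Liechtenstein, I. I. Mazin, and O. K. Andersen, Phys. Rev. Lett. **74**, 2303 (1995).

[3] P. Monthoux and D. Pines, Phys. Rev. B **47**, 6069 (1993).

[4] N. Bulut, D. J. Scalapino, and R. T. Scalettar, Phys. Rev. B **45**, 5577 (1992); T. A. Maier and D. J. Scalapino, Phys. Rev. B **84**, 180513 (2011).

[5] E. Berg, M. A. Metlitski, and S. Sachdev, Science **338**, 1606 (2012).

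[6] X. Zhang and N. Bultinck, arXiv:2503.07747.

[7] O. Grossman and E. Berg, Phys. Rev. Lett. **131**, 056501 (2023).

[8] T. Koma, arXiv:2201.13135.

[9] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[10] H. Yang, H. Oh, and Y.-H. Zhang, arXiv:2408.01493.

[11] R. Hirabayashi, M. Kakoi, R. Ueda, K. Kuroki, and T. Kaneko, arXiv:2605.22128.

[12] A. Bohrdt, L. Homeier, I. Bloch, E. Demler, and F. Grusdt, Nat. Phys. **18**, 651 (2022).

[13] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); see also N. Macris and B. Nachtergaele, J. Stat. Phys. **85**, 745 (1996).

[14] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[15] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[16] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139**, 395 (1991).

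[17] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); K. Kubo and T. Kishi, Phys. Rev. Lett. **61**, 2585 (1988).

[18] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[19] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966); N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[20] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
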